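\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Major index and inverse major index for arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m_n^{k,l}(i,j)$ be the number of $w\in S_n$ with $\maj w\equiv i\pmod k$ and $\maj w^{-1}\equiv j\pmod l$. This number is known to equal $n!/(kl)$ when $k,l$ are coprime and at most $n$. We describe what happens when both hypotheses are dropped. If either modulus exceeds $n$, then $kl\,m_n^{k,l}(i,j)/n!$ is approximated by a product of two theta functions, and we find its largest deviation from $1$ up to a factor $1+O(1/n)$. It follows that the classes are asymptotically of equal size if and only if $\max(k,l)=o(n^{3/2})$. Letting the moduli grow gives the local limit theorem for $(\inv,\maj)$ sought by Romik and Swanson. We then count permutations with prescribed values of both statistics far into the tails, with a range and an error term that are both optimal up to constants. The proofs rest on a factorization of the graded character of the coinvariant algebra.
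\end{abstract}

\section{Introduction}

For a permutation $w=w_1w_2\ldots w_n$ in the symmetric group $S_n$, the {\it major index\/} $\maj w$ is the sum of all $t$ with $w_t>w_{t+1}$. Given positive integers $k,l$, put
$$
m_n^{k,l}(i,j)=\#\{w\in S_n\ :\ \maj w\equiv i\ (\mathrm{mod}\ k),\ \maj w^{-1}\equiv j\ (\mathrm{mod}\ l)\}.
$$
We measure how far this matrix is from being constant by the {\it discrepancy}
$$
\Delta_n(k,l)=\max_{i,j}\left|\frac{kl}{n!}\,m_n^{k,l}(i,j)-1\right|.
$$
The main theorem of Barcelo, Sagan, and Sundaram~\cite{bss} says that $\Delta_n(k,l)=0$ if $k,l$ are coprime and at most $n$. Our aim is to treat every pair of moduli.

Write $N=\binom n2$. The major index has mean $\mu=N/2$ and variance $\sigma^2=n(n-1)(2n+5)/72$. Let $\rho_k=0$ for $k\le n$, and for $k>n$ let
$$
\rho_k=\rho(n,k)=\prod_{\nu=1}^n\frac{\sin(\pi\nu/k)}{\nu\sin(\pi/k)}.
$$
Define
$$
\delta_k=2\sum_{h\ge1}\rho_k^{h^2}
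\qquad\text{and}\qquad
\Theta_k(i)=1+2\sum_{h\ge1}\rho_k^{h^2}\cos\frac{2\pi h(i-\mu)}{k}.
$$
In all estimates $n$ is assumed to exceed a suitable absolute constant. Implied constants are absolute unless we say otherwise.

\begin{theorem}\label{main}
Suppose $\max(k,l)>n$, and let $D=(1+\delta_k)(1+\delta_l)-1$. Then for all $i,j$,
$$
m_n^{k,l}(i,j)=\frac{n!}{kl}\Bigl(\Theta_k(i)\Theta_l(j)+O(D/n)\Bigr).
$$
Moreover,
$$
\Delta_n(k,l)=\bigl(1+O(1/n)\bigr)D.
$$
\end{theorem}

There is no upper bound on the moduli here, and their common factors play no role. The error is relative to $D$, so the theorem is sharp even when the discrepancy is exponentially small. For example, $\Delta_n(n,n-1)=0$, while $\Delta_n(n,n+1)\sim2\rho_{n+1}=(e/2\pi+o(1))^n$. In the remaining case $k,l\le n$ the discrepancy is far smaller, its maximum being asymptotic to $2^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!/n!$ (Theorem~\ref{small}). So we obtain the exact range of equidistribution.

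\begin{corollary}\label{threshold}
Let $k,l$ be arbitrary functions of $n$. Then $m_n^{k,l}(i,j)\sim n!/(kl)$ uniformly in $i,j$ if and only if $\max(k,l)=o(n^{3/2})$.
\end{corollary}

Very large moduli record the statistics themselves. Let $m_n(a)$ count the $w\in S_n$ with $\maj w=a$, and let $m_n(a,b)$ count those which also have $\maj w^{-1}=b$. By a theorem of Foata and Sch\"utzenberger~\cite{fs}, $m_n(a,b)$ is also the number of permutations with $a$ inversions and major index $b$.

\begin{corollary}\label{llt}
Uniformly in $a,b$,
$$
m_n(a,b)=\frac{n!}{2\pi\sigma^2}\left(\exp\left(-\frac{(a-\mu)^2+(b-\mu)^2}{2\sigma^2}\right)+O(1/n)\right).
$$
\end{corollary}

The earlier results on $m_n^{k,l}$ concern $k,l\le n$. Barcelo, Maule, and Sundaram~\cite{bms} derived the coprime case from work of Gordon~\cite{gor} and Roselle~\cite{ros}. The paper~\cite{bss} gave a bijective proof and reduced the general case with $k,l\le n$ to that of equal moduli. Barcelo, Reiner, and Stanton~\cite{brs} placed these results in the setting of reflection groups and cyclic sieving, and Swanson~\cite{sw1} proved asymptotic equidistribution modulo $n$ for tableaux of almost every shape. On the probabilistic side, Baxter and Zeilberger~\cite{bz} showed that $\inv$ and $\maj$ are asymptotically independent and normal. They record Romik's suggestion that Roselle's formula might yield a local limit law. Swanson~\cite{sw2} reproved their central limit theorem from that formula and named a local theorem with explicit error term as his goal. Corollary~\ref{llt} is such a theorem, and we know of no earlier proof. For a single statistic, local and large deviation estimates can be found in~\cite{cjz,lp,tt}.

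Corollary~\ref{llt} gives little information in the tails, so we also prove a multiplicative estimate. For real $0<a<N$, let $a^*=\min(a,N-a)$ and let $\alpha(a)$ be the unique real solution $\alpha$ of
$$
\sum_{w\in S_n}(\maj w-a)\,e^{-\alpha\maj w}=0.
$$

\begin{theorem}\label{tails}
There is a constant $K$ such that, whenever $0<a,b<N$ and $a^*b^*\ge Kn^3$,
$$
m_n(a,b)=\frac{m_n(a)m_n(b)}{n!}\,
\exp\left(\frac N4\,\alpha(a)\alpha(b)+O\left(\frac{n^7}{(a^*b^*)^2}\right)\right).
$$
\end{theorem}

The error is $O(1/n)$ when $a^*$ and $b^*$ have order $n^2$. We will see that neither the range nor the error term can be improved except by constant factors. One consequence is that the two residues stay independent well after they have ceased to be uniform. Write $m_n^k(i)=m_n^{k,1}(i,0)$.

\begin{corollary}\label{indep}
Fix $\varepsilon>0$ and let $k\le l\le(1-\varepsilon)N$. Then the ratio of $m_n^{k,l}(i,j)$ to $m_n^k(i)m_n^l(j)/n!$ lies between two positive constants depending only on $\varepsilon$, for all large $n$. It tends to $1$ uniformly in $i,j$ if and only if $k=o(n^2)$.
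\end{corollary}

The next section collects the algebraic facts we need. Section~\ref{secmain} proves Theorem~\ref{main} and Corollary~\ref{llt}. Section~\ref{secsmall} treats $k,l\le n$ and completes Corollary~\ref{threshold}. The last section is devoted to Theorem~\ref{tails} and Corollary~\ref{indep}.

\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line, and $x\asymp y$ means that $x/y$ lies between two such constants. We write $\ii=\sqrt{-1}$ and use the notation
$$
[\nu]_q=1+q+\cdots+q^{\nu-1},\qquad [n]_q!=\prod_{\nu=1}^n[\nu]_q,\qquad (q)_n=\prod_{\nu=1}^n(1-q^\nu).
$$
A product over $s\in w$ runs over the cycle lengths of $w$, with multiplicity. Let $|w|$ be $n$ minus the number of cycles of $w\in S_n$. We will use the standard identities
\begin{equation}\label{expf}
\sum_{n\ge0}\frac{z^n}{n!}\sum_{w\in S_n}\prod_{s\in w}v_s=\exp\sum_{s\ge1}\frac{v_sz^s}{s}
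\end{equation}
and, for $z\ge0$,
\begin{equation}\label{stir}
\sum_{w\in S_n}z^{|w|}=\prod_{\nu=0}^{n-1}(1+\nu z)\le e^{Nz}.
\end{equation}

Let $H_n(p,q)=\sum_{w\in S_n}p^{\maj w}q^{\maj w^{-1}}$, with $H_0=1$. Roselle's formula (\cite{ros}, see also \cite[Section 7.23]{ec2}) states that
$$
\sum_{n\ge0}\frac{H_n(p,q)z^n}{(p)_n(q)_n}=\prod_{a,b\ge0}\frac1{1-p^aq^bz}.
$$
The right side is \eqref{expf} with $v_s=1/((1-p^s)(1-q^s))$. Therefore
\begin{equation}\label{molien}
H_n(p,q)=\frac1{n!}\sum_{w\in S_n}\chi_w(p)\chi_w(q),
\qquad\text{where}\qquad
\chi_w(q)=\frac{(q)_n}{\prod_{s\in w}(1-q^s)}.
\end{equation}
This is the Molien-type formula of~\cite{brs} for $S_n$, and $\chi_w$ is the graded character of the coinvariant algebra. Note that $\chi_{\id}(q)=[n]_q!$. The denominators in \eqref{molien} can be very small near the unit circle, but the following observation removes them.

\begin{lemma}\label{factor}
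Let $s_1,\ldots,s_g$ be the cycle lengths of $w$ which exceed $1$. There is a set $J=\{\nu_1,\ldots,\nu_g\}$ of distinct positive integers, none larger than $\min(n,2|w|)$, such that $s_t$ divides $\nu_t$ and
$$
\chi_w(q)=(1-q)^{|w|}\prod_{t=1}^g[\nu_t/s_t]_{q^{s_t}}\prod_{\nu\le n,\ \nu\notin J}[\nu]_q.
$$
\end{lemma}

\begin{proof}
Cut $\{1,\ldots,s_1+\cdots+s_g\}$ into consecutive intervals of lengths $s_1,\ldots,s_g$, and let $\nu_t$ be the multiple of $s_t$ in the $t$th interval. We have $\sum s_t\le2\sum(s_t-1)=2|w|$. Pair $1-q^{\nu_t}$ with $1-q^{s_t}$, and write each of the other $n-g$ factors of $(q)_n$ as $(1-q)[\nu]_q$. If $w$ has $f$ fixed points, the remaining power of $1-q$ is $n-g-f=|w|$.
\end{proof}

For instance, if $n=7$ and $w$ has cycle type $(3,2,1,1)$, then the intervals are $\{1,2,3\}$ and $\{4,5\}$. So $J=\{3,4\}$ and $\chi_w(q)=(1-q)^3(1+q^2)[2]_q[5]_q[6]_q[7]_q$.

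Next we recall the values of $H_n$ at roots of unity of order at most $n$. These go back to Carlitz and Gordon (see~\cite{gor,brs}), and we include the short proof.

\begin{lemma}\label{gordon}
Let $\omega,\omega'$ be roots of unity of orders $s,s'\le n$, and write $n=ts+r$ with $0\le r<s$. If $s\ne s'$ then $H_n(\omega,\omega')=0$. If $s=s'$ then $H_n(\omega,\omega')=s^tt!\,H_r(\omega,\omega')$.
\end{lemma}

\begin{proof}
The polynomial $(q)_n$ vanishes to order $t$ at $\omega$. So $\chi_w(\omega)\ne0$ only if $w$ has $t$ cycles of length divisible by $s$. These must all have length $s$, and the other cycles are shorter. Thus $s$ is the longest cycle length of $w$, and the first claim follows from \eqref{molien}.

For such a $w$, let $w'\in S_r$ be the permutation induced on the remaining points, relabeled in increasing order. Since $\prod_{\nu=1}^{s-1}(1-\omega^\nu)=s$, we get $\chi_w(\omega)=s^tt!\,\chi_{w'}(\omega)$. Each $w'$ arises from $n!/(s^tt!\,r!)$ permutations $w$, so \eqref{molien} gives the second claim.
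\end{proof}

With $t,r$ as above, put $W_s=s^tt!\,r!$, so that $|H_n(\omega,\omega')|\le W_s$. Let $M=\lfloor n/2\rfloor$.

\begin{lemma}\label{weights}
We have $W_2=2^MM!$, and $W_s\le n\,M!$ for $3\le s\le n$. In particular, $W_s/n!\le(C/n)^{n/2}$ for $2\le s\le n$.
\end{lemma}

\begin{proof}
The value of $W_2$ is immediate. Let $s\ge3$ and note that $r<n/(t+1)$. If $t=1$ then $W_s=s\,r!\le n\,M!$. Otherwise $2\le t\le n/3$, so convexity gives $t+r\le t+n/(t+1)\le n/3+3$. Hence $W_s\le2^nn^{n/3+3}\le M!$ for large $n$. The last claim holds because $n!/M!\ge(n/2)^{n/2}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We begin by separating the identity from the other terms of \eqref{molien}. For $|x|\le\pi$ and $q=e^{\ii x}$, define
$$
\varphi(x)=e^{-\ii\mu x}\frac{[n]_q!}{n!}=\prod_{\nu=1}^n\frac{\sin(\nu x/2)}{\nu\sin(x/2)},
\qquad
R(x)=\frac1{n!}\Bigl(\sum_{w\ne\id}|\chi_w(q)|^2\Bigr)^{1/2}.
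$$
Then $R(0)=0$ and
\begin{equation}\label{norm}
\varphi(x)^2+R(x)^2=H_n(q,\bar q)/n!.
\end{equation}
Let $X_k=\{2\pi h/k: h\in\mathbb Z,\ -k/2<h\le k/2\}$, and put
$$
U_k(i)=\sum_{x\in X_k}\varphi(x)e^{\ii(\mu-i)x},\qquad R_k=\sum_{x\in X_k}R(x).
$$
Fourier inversion gives
\begin{equation}\label{fourier}
kl\,m_n^{k,l}(i,j)=\sum_{x\in X_k}\sum_{y\in X_l}H_n(e^{\ii x},e^{\ii y})e^{-\ii(ix+jy)}.
\end{equation}
Inserting \eqref{molien} and applying Cauchy--Schwarz to the sum over $w\ne\id$, we find
\begin{equation}\label{split}
\left|\frac{kl}{n!}m_n^{k,l}(i,j)-U_k(i)U_l(j)\right|\le R_kR_l.
\end{equation}
So we may work with one modulus at a time.

For $|x|<2\pi/n$, the power series of $\log(\sin z/z)$ gives the familiar expansion
\begin{equation}\label{series}
-\log\varphi(x)=\sum_{t\ge1}\gamma_tx^{2t},
\qquad
\gamma_t=\frac{\zeta(2t)}{t(2\pi)^{2t}}\sum_{\nu=1}^n(\nu^{2t}-1).
\end{equation}
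Here $\gamma_1=\sigma^2/2$, and $0\le\gamma_t\le n(n/2\pi)^{2t}$ for $t\ge2$. It follows that $\rho_k=\varphi(2\pi/k)$ increases with $k$ for $k>n$. Writing $\rho_k=e^{-\tau}$, it also follows that
\begin{equation}\label{tau}
\tau\ge cn^3/k^2\quad\text{for }k>n,\qquad \tau\le Cn^3/k^2\quad\text{for }k\ge2n.
\end{equation}
Our first lemma deals with the points of $X_k$ near zero.

\begin{lemma}\label{major}
Let $k>n$, and let $x=2\pi h/k$ for an integer $1\le h\le k/(n+1)$. Then
$$
0\le\rho_k^{h^2}-\varphi(x)\le Cn^5x^4\rho_k^{h^2}
\qquad\text{and}\qquad
R(x)\le Cnx\,\varphi(x).
$$
\end{lemma}

\begin{proof}
By \eqref{series},
$$
\log\frac{\rho_k^{h^2}}{\varphi(x)}=\sum_{t\ge2}\gamma_t(1-h^{2-2t})x^{2t}\ge0.
$$
If $x\le\pi/n$ this sum is at most $Cn^5x^4$, which gives the first claim. If $x>\pi/n$ the upper bound is trivial, since $\varphi(x)>0$ and $n^5x^4\ge1$.

For $1\le s\le n$ we have $x/2\le sx/2\le\pi-x/2$. So $q=e^{\ii x}$ satisfies $|1-q^s|\ge|1-q|$, and
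$$
\left|\frac{\chi_w(q)}{\chi_{\id}(q)}\right|=\prod_{s\in w}\frac{|1-q|^s}{|1-q^s|}\le x^{|w|}.
$$
By \eqref{stir}, $R(x)^2\le(e^{Nx^2}-1)\varphi(x)^2$. The second claim follows because $Nx^2\le2\pi^2$.
\end{proof}

The other points of $X_k$ must be compared with $\rho_k$, which can itself be exponentially small. This is why the numerical constants in the next proof matter.

\begin{lemma}\label{minor}
Let $k>n$. Then $\rho_k\ge(2\pi)^{-n}$. If $x\in X_k$ and $|x|>2\pi/(n+1)$, then both $|\varphi(x)|$ and $R(x)$ are at most $(0.8)^n\rho_k$.
\end{lemma}

\begin{proof}
Let $\kappa=\min(k,2n+1)$ and $L=2\sin(\pi/\kappa)$. Consider the products $P_t=\prod_{\nu=1}^t2\sin(\pi\nu/\kappa)$. We have $P_{\kappa-1}=\kappa$, and so $P_{\lfloor\kappa/2\rfloor}^2\ge\kappa$ by symmetry. The sequence $\log P_t$ is concave for $\lfloor\kappa/2\rfloor\le t\le\kappa-1$, a range which contains $n$. Hence $P_n\ge1$ and
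\begin{equation}\label{rholow}
\rho_k\ge\rho_\kappa=\frac{P_n}{n!\,L^n}\ge\frac1{n!\,L^n}\ge(2\pi)^{-n}.
\end{equation}

Now let $x$ be as in the statement and $q=e^{\ii x}$. If $k=\kappa$ then $|x|\ge4\pi/\kappa$, because $2\pi/k\le2\pi/(n+1)$. Otherwise $|x|>2\pi/(n+1)=4\pi/(\kappa+1)$. In both cases $|1-q|\ge1.99L$ for large $n$. Also, since $2+1/\pi<7/3$,
$$
\sum_{\nu=1}^n|1-q^\nu|^2=2n+1-\frac{\sin((n+\frac12)x)}{\sin(x/2)}\le2n+1+\frac1{\sin(\pi/(n+1))}\le\frac{7n}3.
$$

Suppose $w$ has $f$ fixed points and $g$ other cycles, and take $J$ from Lemma~\ref{factor}. The inequality of arithmetic and geometric means gives
$$
\prod_{\nu\notin J}|1-q^\nu|^2\le\left(\frac{7n}{3(n-g)}\right)^{n-g}\le(7/3)^ne^g.
$$
Each factor $[\nu_t/s_t]_{q^{s_t}}$ has modulus at most $n/2$. Setting $V=(1.99L)^{-2}$, we obtain
$$
|\chi_w(q)|^2\le(7/3)^nV^fn^{2g}.
$$
By \eqref{molien} and \eqref{expf}, for any $0<z<1$,
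$$
H_n(q,\bar q)\le(7/3)^nz^{-n}\exp\Bigl(Vz+n^2\sum_{s\ge2}\frac{z^s}s\Bigr).
$$
Choose $z=n/V$, which is $O(1/n)$. The exponential is then at most $Ce^n$. By Stirling's formula and \eqref{rholow},
$$
\frac{H_n(q,\bar q)}{n!}\le C\sqrt n\,\frac{(7V/3)^n}{n!^2}\le C\sqrt n\left(\frac{7}{3(1.99)^2}\right)^n\rho_k^2.
$$
Since $7/(3(1.99)^2)<0.6<(0.8)^2$, equation \eqref{norm} finishes the proof.
\end{proof}

We can now sum over $X_k$.

\begin{lemma}\label{sums}
If $k>n$ then, for all $i$,
$$
U_k(i)=\Theta_k(i)+O(\delta_k/n),\qquad
\Theta_k(\lfloor\mu\rfloor)=1+\delta_k+O(\delta_k/n),\qquad
R_k^2\le\frac Cn\,\delta_k(1+\delta_k).
$$
If $k\le n$ then $U_k(i)=\Theta_k(i)=1$ and $R_k\le(C/n)^{n/4}$.
\end{lemma}

\begin{proof}
If $k\le n$ then $\varphi$ vanishes on $X_k\setminus\{0\}$. The bound on $R_k$ comes from \eqref{norm} and Lemmas~\ref{gordon} and~\ref{weights}.

Let $k>n$, and write $\rho_k=e^{-\tau}$ and $x_h=2\pi h/k$. We need two facts about $\delta_k$:
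\begin{equation}\label{delta}
\sum_{h\ge2}e^{-\tau h^2/2}\le\delta_k
\qquad\text{and}\qquad
k\rho_k\le Cn^2\delta_k.
\end{equation}
For the first, the terms $h=2t$ and $h=2t+1$ are each at most $e^{-\tau t^2}$. The second is clear if $k\le n^2$. If $k>n^2$, then \eqref{tau} shows that $\rho_k^{h^2}\ge1/2$ for $h\le k/n^2$, so $\delta_k\ge\lfloor k/n^2\rfloor$.

By Lemma~\ref{minor} and \eqref{delta}, the points with $|x|>2\pi/(n+1)$ contribute $O(\delta_k/n)$ to both $U_k(i)$ and $R_k$. Compare the rest of $U_k(i)$ with $\Theta_k(i)$ term by term. The terms $h=0,\pm1$ agree exactly. For $h\ge2$ the terms $\pm h$ differ by at most $Cn^5x_h^4e^{-\tau h^2}$. This is Lemma~\ref{major} when $h\le k/(n+1)$. For larger $h$ only the term of $\Theta_k$ is present, and $n^5x_h^4\ge1$. Since $x_h^2\le C\tau h^2/n^3$ by \eqref{tau}, the total difference is at most
$$
\frac Cn\sum_{h\ge2}(\tau h^2)^2e^{-\tau h^2}\le\frac Cn\sum_{h\ge2}e^{-\tau h^2/2}\le\frac{C\delta_k}n.
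$$
This proves the first estimate. For the second, $|\lfloor\mu\rfloor-\mu|\le1/2$ gives
$$
0\le1+\delta_k-\Theta_k(\lfloor\mu\rfloor)\le\sum_{h\ge1}x_h^2e^{-\tau h^2}
\le\frac{C\rho_k}{n^2}+\frac C{n^3}\sum_{h\ge2}e^{-\tau h^2/2}\le\frac{C\delta_k}{n^2}.
$$
Finally, by Lemma~\ref{major} the points with $|x|\le2\pi/(n+1)$ contribute to $R_k$ at most
$$
C\sum_{h\ge1}nx_he^{-\tau h^2}\le\frac C{\sqrt n}\sum_{h\ge1}e^{-\tau h^2/2}\le\frac C{\sqrt n}\bigl(\sqrt{\delta_k}+\delta_k\bigr).
$$
The third estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $R_kR_l=O(D/n)$. If $k,l>n$, then Lemma~\ref{sums} gives
$$
R_kR_l\le\frac Cn\sqrt{\delta_k(1+\delta_l)\cdot\delta_l(1+\delta_k)}\le\frac{CD}n.
$$
If $k\le n<l$, then $D=\delta_l\ge(2\pi)^{-n}$. So $R_l\le C^nD$, while $R_k\le(C/n)^{n/4}$, and the bound holds again. The case $l\le n<k$ is symmetric.

Since $|\Theta_k(i)-1|\le\delta_k$, Lemma~\ref{sums} also gives $U_k(i)U_l(j)=\Theta_k(i)\Theta_l(j)+O(D/n)$. Now \eqref{split} proves the formula for $m_n^{k,l}(i,j)$. Furthermore $|\Theta_k(i)\Theta_l(j)-1|\le D$ for all $i,j$, and by Lemma~\ref{sums} equality holds up to $O(D/n)$ at $i=j=\lfloor\mu\rfloor$. This proves the formula for $\Delta_n(k,l)$.
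\end{proof}

\begin{proof}[Proof of Corollary~\ref{llt}]
Fix $n,a,b$ and let $k=l\to\infty$ in Theorem~\ref{main}. Eventually $m_n^{k,k}(a,b)=m_n(a,b)$. By \eqref{series}, $-k^2\log\rho_k\to2\pi^2\sigma^2$. Viewing $\Theta_k(a)/k$ as a Riemann sum, we get
$$
\frac{\Theta_k(a)}k\to\int_{-\infty}^\infty e^{-2\pi^2\sigma^2t^2}\cos(2\pi t(a-\mu))\,dt=\frac{e^{-(a-\mu)^2/2\sigma^2}}{\sigma\sqrt{2\pi}}.
$$
In the same way $D/k^2\to1/(2\pi\sigma^2)$. The constant in Theorem~\ref{main} does not depend on $k$, so the result follows.
\end{proof}

\section{The case $k,l\le n$}\label{secsmall}

For small moduli the discrepancy is governed by $d=\gcd(k,l)$. For each divisor $s$ of $d$, write $n=ts+r$ with $0\le r<s$ as before. Equation \eqref{fourier} and Lemma~\ref{gordon} give the exact formula
\begin{equation}\label{exact}
kl\,m_n^{k,l}(i,j)=n!+\sum_{s\mid d,\ s>1}s^tt!\sum_{\omega,\omega'}H_r(\omega,\omega')\,\omega^{-i}\omega'^{-j},
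\end{equation}
where $\omega,\omega'$ run over the primitive $s$th roots of unity. When $d=1$ this is the theorem of~\cite{bms,bss}. The lemmas of the previous section, applied to $S_r$, tell us the size of the sum when $d>1$. We use the convention $\rho(0,s)=1$.

\begin{theorem}\label{small}
Let $k,l\le n$ and $d=\gcd(k,l)>1$. Then
$$
\Lambda\le\Delta_n(k,l)\le Cd^2\Lambda,
\qquad\text{where}\qquad
\Lambda=\max_{s\mid d,\ s>1}\frac{s^tt!\,r!}{n!}\,\rho(r,s)^2.
$$
Moreover, with $M=\lfloor n/2\rfloor$,
$$
kl\,m_n^{k,l}(i,j)=
\begin{cases}
n!+(-1)^{i+j}2^MM!+O(n^3M!)&\text{if $d$ is even,}\\
n!+O(n^3M!)&\text{if $d$ is odd.}
\end{cases}
$$
\end{theorem}

\begin{proof}
The sum in \eqref{exact} involves fewer than $d^2$ pairs $(\omega,\omega')$. The term $s=2$, if present, equals $(-1)^{i+j}2^MM!$. So the second statement follows from Lemma~\ref{weights}.

For the upper bound on $\Delta_n$, we claim that $H_r(\omega,\bar\omega)\le C\,r!\,\rho(r,s)^2$ for every $s$th root of unity $\omega\ne1$. For large $r$ this follows from \eqref{norm} and Lemmas~\ref{major} and~\ref{minor}, with $(r,s)$ in place of $(n,k)$. For bounded $r$ it holds because $\rho(r,s)\ge\rho(r,r+1)>0$. By Cauchy--Schwarz in \eqref{molien}, $|H_r(\omega,\omega')|$ satisfies the same bound. Now use \eqref{exact}.

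For the lower bound, let $\omega=e^{2\pi\ii/s}$. Keeping only $w=\id$ in \eqref{molien} shows that $H_r(\omega,\bar\omega)\ge r!\,\rho(r,s)^2$. Hence
$$
\frac{s^tt!\,r!}{n!}\rho(r,s)^2\le\frac{H_n(\omega,\bar\omega)}{n!}
=\frac1{kl}\sum_{i=0}^{k-1}\sum_{j=0}^{l-1}\left(\frac{kl}{n!}m_n^{k,l}(i,j)-1\right)\omega^{i-j}\le\Delta_n(k,l).\qedhere
$$
\end{proof}

Thus $\Delta_n(k,l)$ is now known up to a factor $1+o(1)$ in every case except when $k,l\le n$ and $d>1$ is odd. There we have the exact formula \eqref{exact}, but have determined its size only to within a factor $Cd^2$.

\begin{proof}[Proof of Corollary~\ref{threshold}]
We may assume $k\le l$. By Theorem~\ref{small}, the discrepancy tends to zero along those $n$ for which $l\le n$, so suppose $l>n$. If $l=o(n^{3/2})$, then $\rho_k,\rho_l\to0$ by \eqref{tau}, and hence $D\to0$. If $l\ge\varepsilon n^{3/2}$ for infinitely many $n$, then \eqref{tau} gives $D\ge2\rho_l\ge e^{-C/\varepsilon^2}$ for all large such $n$. Theorem~\ref{main} completes the proof.
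\end{proof}

\section{Exact values and large moduli}

To prove Theorem~\ref{tails} we use the saddle point method, and so we need estimates off the unit circle. Given a real number $\alpha$, put
$$
A=|\alpha|+1/n\qquad\text{and}\qquad q_0=e^{-|\alpha|}.
$$
For $1\le\nu\le n$, let $Y_\nu$ be independent random variables with $\Pr(Y_\nu=y)=q_0^y/[\nu]_{q_0}$ for $0\le y<\nu$. If $S_n$ is weighted by $e^{-\alpha\maj w}$, then $\sum Y_\nu$ has the distribution of $\maj$ when $\alpha\ge0$, and of $N-\maj$ when $\alpha\le0$.

\begin{lemma}\label{tilt}
Suppose $A\le1/4$. For all $\nu\le n$,
$$
\frac{c\nu}{nA}\le[\nu]_{q_0}\le\frac CA\qquad\text{and}\qquad\E e^{AY_\nu/2}\le4.
$$
For $n/2\le\nu\le n$ and $|x|\le\pi$,
$$
\E Y_\nu\ge c/A,\qquad\operatorname{Var}Y_\nu\ge c/A^2,\qquad|\E e^{\ii xY_\nu}|\le1-c\min(1,x^2/A^2).
$$
\end{lemma}

\begin{proof}
The first claim holds because $[n]_{q_0}\asymp1/A$ and $(\nu/n)[n]_{q_0}\le[\nu]_{q_0}\le[n]_{q_0}$. For $\alpha\ne0$, the variable $Y_\nu$ is stochastically dominated by a geometric variable with ratio $q_0$. So $\E e^{|\alpha|Y_\nu/2}\le1+\sqrt{q_0}\le2$, which is also true for $\alpha=0$. Together with $Y_\nu<n$, this gives the second claim.

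Let $T=\lfloor1/(2A)\rfloor$, so that $2\le T\le n/2$. If $\nu\ge n/2$, then $\Pr(Y_\nu=y)\ge c/T$ for $0\le y<T$. Thus the law of $Y_\nu$ is a mixture in which the uniform law on $\{0,\ldots,T-1\}$ has weight at least $c$. That law has mean $(T-1)/2$ and variance $(T^2-1)/12$, and its characteristic function has modulus
$$
\left|\frac{\sin(Tx/2)}{T\sin(x/2)}\right|\le1-c\min(1,T^2x^2).
$$
The last three claims follow.
\end{proof}

The next bound holds for every permutation and on the whole circle.

\begin{lemma}\label{char}
Suppose $A\le1/4$ and $q=e^{-\alpha+\ii x}$ with $|x|\le\pi$. For every $w\in S_n$,
$$
|\chi_w(q)|\le(CA)^{|w|}\exp\bigl(-cn\min(1,x^2/A^2)\bigr)\,[n]_{|q|}!.
$$
\end{lemma}

\begin{proof}
Since $\chi_w(1/q)=\pm q^{-N}\chi_w(q)$, we may assume $\alpha\ge0$, so that $|q|=q_0$. Apart from $(1-q)^{|w|}$, the product in Lemma~\ref{factor} has one factor for each $\nu\le n$, and that factor has modulus at most $[\nu]_{q_0}$. There are at least $|w|$ indices outside $J$. For the $|w|$ largest of them, absorb one copy of $1-q$ into $[\nu]_q$. This produces $1-q^\nu$, of modulus at most $2$.

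Suppose $|w|\ge n/4$. Lemma~\ref{tilt} gives $|\chi_w(q)|\le2^{|w|}(C/A)^{n-|w|}$ and $[n]_{q_0}!\ge(c/A)^n$. The ratio is at most $C^nA^{|w|}$. Since $n\le4|w|$, this is at most $(CA)^{|w|}e^{-n}$ after enlarging $C$.

Suppose $|w|<n/4$. Then the elements of $J$ are less than $n/2$, and the absorbing indices exceed $3n/4$. For each of the latter, $2\le CA[\nu]_{q_0}$. The factors with $n/2\le\nu\le3n/4$ are untouched, and for them $|[\nu]_q|=|\E e^{\ii xY_\nu}|\,[\nu]_{q_0}$. Lemma~\ref{tilt} now gives the result.
\end{proof}

Near the positive real axis we need more precision. The quantity $e^G$ below is the correction factor of Swanson~\cite{sw2}, who showed that it tends to $1$ when $u,v$ are imaginary and $O(n^{-3/2})$. Given a second real number $\beta$, put
$$
B=|\beta|+1/n\qquad\text{and}\qquad\lambda=nAB.
$$
Note that $1/n\le A,B\le\lambda$.

\begin{lemma}\label{corr}
Suppose $\lambda$ is less than a sufficiently small constant. On the bidisc $|u-\alpha|\le A/4$, $|v-\beta|\le B/4$ we have
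$$
H_n(e^{-u},e^{-v})=\frac{[n]_{e^{-u}}!\,[n]_{e^{-v}}!}{n!}\,e^{G(u,v)},
$$
where $G$ is analytic, is real for real arguments, and satisfies
$$
G(u,v)=N\tanh(u/2)\tanh(v/2)+O(n^3|uv|^2).
$$
\end{lemma}

\begin{proof}
Let $p=e^{-u}$ and $q=e^{-v}$. We claim that $|1-p^s|\ge c|u|$ for $1\le s\le n$. If $|\alpha|\le1/n$, this holds because $|su|\le3/2$. Otherwise $|u-\alpha|\le|\alpha|/2$, so $|\operatorname{Re}u|\ge|u|/3$ and $|1-p^s|\ge|1-|p||\ge c|u|$. The same is true for $q$ and $v$. Hence the functions
$$
z_s=\frac{(1-p)^s(1-q)^s}{(1-p^s)(1-q^s)}\qquad(1\le s\le n)
$$
extend analytically to the bidisc, with $z_1=1$ and $|z_s|\le\theta^{s-1}$, where $\theta=C|uv|$. For small $\lambda$ we have $n\theta\le1/8$.

Put $F_t=\sum_{w\in S_t}\prod_{s\in w}z_s$ and $F_0=1$. By \eqref{molien}, $H_n(p,q)=[n]_p!\,[n]_q!\,F_n/n!$. Sorting permutations by the length of the cycle containing $t$ gives
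$$
F_t=F_{t-1}+\sum_{s=2}^t(t-1)(t-2)\cdots(t-s+1)\,z_sF_{t-s}.
$$
We show by induction that $|F_t/F_{t-1}-1|\le1/2$ for $t\le n$. The earlier cases imply $|F_{t-s}/F_{t-1}|\le2^{s-1}$. So the $s$th summand divided by $F_{t-1}$ has modulus at most $(2n\theta)^{s-1}\le4^{1-s}$, which completes the induction. The same bound shows that
$$
F_t/F_{t-1}=1+(t-1)z_2+O(n^2\theta^2).
$$
Let $G$ be the sum over $t\le n$ of the principal logarithms of these ratios. Then $G=Nz_2+O(n^3\theta^2)$, and $z_2=\tanh(u/2)\tanh(v/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
Take $\alpha=\alpha(a)$ and $\beta=\alpha(b)$. Then $a^*=\sum\E Y_\nu$. If $A\le1/4$, Lemma~\ref{tilt} gives $a^*\asymp n/A$. Since $\E Y_\nu$ decreases with $|\alpha|$, having $A>1/4$ would force $a^*\le Cn$. But the hypothesis implies $a^*,b^*\ge4Kn$. So for large $K$,
$$
A\asymp n/a^*,\qquad B\asymp n/b^*,\qquad\lambda\asymp n^3/(a^*b^*).
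$$
In particular, we can make $\lambda$ as small as we wish by the choice of $K$, and the error term to be proved is $O(n\lambda^2)$.

First we locate the saddle point. Put $Z_a=e^{a\alpha}[n]_{e^{-\alpha}}!$ and
$$
\psi_a(\xi)=\frac1n\log\frac{e^{a(\alpha+A\xi)}[n]_{e^{-\alpha-A\xi}}!}{Z_a}
=\frac1n\sum_{\nu=1}^n\log\E e^{\mp A\xi(Y_\nu-\E Y_\nu)},
$$
with the upper sign when $\alpha\ge0$. By the exponential moment bound of Lemma~\ref{tilt}, each expectation on the right is within $1/2$ of $1$ on a fixed disc about $\xi=0$. So $\psi_a$ is analytic and uniformly bounded there. Also $\psi_a(0)=\psi_a'(0)=0$, and the variance bound gives $\psi_a''(0)\asymp1$. Define $Z_b$ and $\psi_b$ in the same way, and let
$$
\Psi(\xi,\eta)=\psi_a(\xi)+\psi_b(\eta)+\frac1nG(\alpha+A\xi,\beta+B\eta).
$$
By Lemma~\ref{corr} the last term is $O(\lambda)$ on a fixed bidisc. By Cauchy's estimates, so are its derivatives of bounded order on a smaller one. For small $\lambda$, then, $\Psi$ is uniformly strictly convex on a fixed real neighborhood of the origin, and its gradient at the origin is $O(\lambda)$. Its minimum on this neighborhood is therefore attained at a critical point with $\xi_0,\eta_0=O(\lambda)$. The value $\Psi_0$ and the Hessian $Q$ at this point satisfy
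\begin{equation}\label{saddle}
\Psi_0=\Psi(0,0)+O(\lambda^2),\qquad\det Q=\psi_a''(0)\psi_b''(0)\bigl(1+O(\lambda)\bigr).
\end{equation}

Now write $u=\alpha+A\xi_0+\ii x$ and $v=\beta+B\eta_0+\ii y$. By Cauchy's formula,
$$
m_n(a,b)=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi H_n(e^{-u},e^{-v})\,e^{au+bv}\,dx\,dy.
$$
Let $\varepsilon_0$ be a small constant, independent of $K$, and put $z=(x/A,y/B)$. On the box $|x|\le\varepsilon_0A$, $|y|\le\varepsilon_0B$ the integrand equals
$$
\frac{Z_aZ_b}{n!}\exp\bigl(n\Psi((\xi_0,\eta_0)+\ii z)\bigr)
=\frac{Z_aZ_b}{n!}\,e^{n\Psi_0}\exp\Bigl(-\frac n2z^{T}Qz+nP(z)+O(n|z|^4)\Bigr),
$$
where $P$ is a cubic form with bounded coefficients. For small $\varepsilon_0$, the last exponential is
$$
e^{-nz^TQz/2}\bigl(1+nP(z)\bigr)+O\bigl((n|z|^4+n^2|z|^6)e^{-cn|z|^2}\bigr).
$$
The term containing $P$ is odd and integrates to zero. So the box contributes
\begin{equation}\label{box}
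\frac{Z_aZ_b}{n!}\,e^{n\Psi_0}\,\frac{AB}{2\pi n\sqrt{\det Q}}\bigl(1+O(1/n)\bigr).
\end{equation}

Outside the box, apply Lemma~\ref{char} with $\alpha+A\xi_0$ and $\beta+B\eta_0$ in place of $\alpha$. This changes $A$ and $B$ by factors between $1/2$ and $2$. By \eqref{molien} and \eqref{stir}, the integrand has modulus at most
$$
\frac{Z_aZ_b}{n!}\exp\bigl(n\psi_a(\xi_0)+n\psi_b(\eta_0)-c\varepsilon_0^2n+CNAB\bigr)
\le\frac{Z_aZ_b}{n!}\,e^{n\Psi_0}\,e^{-c\varepsilon_0^2n+C\lambda n}.
$$
Choose $K$ so large that $C\lambda\le c\varepsilon_0^2/2$. Since $AB\ge n^{-2}$, this region is absorbed by the error in \eqref{box}. Thus \eqref{box} is an expression for $m_n(a,b)$.

The same argument in one variable, with saddle point $\xi=0$ and with Lemma~\ref{char} used only for $w=\id$, gives
\begin{equation}\label{one}
m_n(a)=\frac{Z_aA}{\sqrt{2\pi n\psi_a''(0)}}\bigl(1+O(1/n)\bigr).
\end{equation}
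Dividing, and using \eqref{saddle} and $\lambda\ge1/n$, we obtain
\begin{equation}\label{ratio}
\log\frac{n!\,m_n(a,b)}{m_n(a)m_n(b)}=n\Psi_0+O(\lambda)=G(\alpha,\beta)+O(n\lambda^2).
\end{equation}
Finally, Lemma~\ref{corr} and the inequalities $A,B\le\lambda$ give $G(\alpha,\beta)=N\alpha\beta/4+O(n\lambda^2)$.
\end{proof}

We next show that the range and the error term are both of the right order.

\begin{proposition}
For large $n$ there are $a,b$ with $a^*b^*\sim n^3/20$ and $m_n(a,b)=0$. Also, if $N$ is even, $a=\mu$, $b/n\to\infty$ and $b/n^2\to0$, then the error term in Theorem~\ref{tails} is at most $-cn^7/(a^*b^*)^2$ for large $n$.
\end{proposition}

\begin{proof}
A permutation with major index $b$ is increasing after position $b$, so it has at most $bn$ inversions. By the theorem of Foata and Sch\"utzenberger, $m_n(a,b)=0$ for $a>bn$. Now take $a=\lfloor\mu\rfloor$ and $b=\lfloor n/5\rfloor$.

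In the second situation $\alpha=0$, so the error term is the whole of \eqref{ratio}. We have $A=1/n$ and $\lambda=B\asymp n/b$, so $\lambda\to0$, $n\lambda\to\infty$ and $\beta\sim\lambda$. Lemma~\ref{corr} gives $\Psi(0,0)=0$ and
$$
\frac{\partial\Psi}{\partial\xi}(0,0)=\frac{N}{2n^2}\tanh(\beta/2)\asymp\lambda.
$$
The second derivatives of $\Psi$ are bounded, so its minimum satisfies $\Psi_0\le-c\lambda^2$. Hence $n\Psi_0+O(\lambda)\le-cn\lambda^2$ for large $n$, as claimed.
\end{proof}

We finish by returning to congruence classes.

\begin{proof}[Proof of Corollary~\ref{indep}]
Fix $\theta>0$ for the moment and consider $a$ with $a^*\ge\theta n^2$, allowing constants to depend on $\theta$. Then $A\asymp1/n$. As functions of a real variable $a$, we have $(\log Z_a)'=\alpha(a)$ and $-1/\alpha'(a)=\sum\operatorname{Var}Y_\nu\asymp n^3$. Since $\alpha(\mu)=0$, this gives $\alpha(a)\asymp(\mu-a)/n^3$. Also $Z_\mu=n!$ and $Z_a=Z_{N-a}$. So \eqref{one} yields
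\begin{equation}\label{decay}
m_n(a)\ge n!\,e^{-Cn}
\qquad\text{and}\qquad
\frac{m_n(a)}{m_n(a_0)}\le C\exp\left(-c\,\frac{(a-\mu)^2-(a_0-\mu)^2}{n^3}\right)
\end{equation}
whenever $|a_0-\mu|\le|a-\mu|$.

Every class modulo $k$ contains some $a_0$ with $|a_0-\mu|\le k/2$, and then $a_0^*\ge\varepsilon N/2$. The same holds modulo $l$. By \eqref{decay}, $m_n^k(i)m_n^l(j)/n!\ge n!\,e^{-C_1n}$, where $C_1$ depends only on $\varepsilon$. On the other hand, $\maj$ has generating function $[n]_q!$. So for any fixed $\theta$ and large $n$, the number of $w$ with $\maj w\le\theta n^2$ is at most
$$
\binom{\lfloor\theta n^2\rfloor+n}{n}\le(2e^2\theta)^n\,n!.
$$
Choose $\theta=\theta(\varepsilon)<\varepsilon/5$ so that $2e^2\theta\le e^{-C_1-1}$. By symmetry, the values with $a^*<\theta n^2$ or $b^*<\theta n^2$ then affect the ratio in the corollary only by $O(e^{-n})$.

Theorem~\ref{tails} applies to all remaining pairs with $a\equiv i\pmod k$ and $b\equiv j\pmod l$. It shows that the ratio is, up to $o(1)$, the average of $\exp(N\alpha(a)\alpha(b)/4)$ over these pairs with weights $m_n(a)m_n(b)$. The exponent has the sign and order of $(a-\mu)(b-\mu)/n^4$. This is bounded, which proves the first statement.

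By \eqref{decay}, all but a fraction $o(1)$ of the weight lies on pairs with $|a-\mu|\le k+n^{7/4}$. If $k=o(n^2)$, the exponent is $o(1)$ on these pairs, and so the ratio tends to $1$ uniformly. Suppose instead that $k/n^2$ is bounded below along a subsequence, and take $i=j=a_0=\lfloor\mu-k/4\rfloor$. Every other member of either class is at distance at least $3k/4-1$ from $\mu$. By \eqref{decay} the weight concentrates on $(a_0,a_0)$, where the exponent is bounded below by a positive constant. So the ratio does not tend to $1$.
\end{proof}

\end{document}
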